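\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage{a4wide}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Ground states of every mass for NLS with rotation]
{Normalized ground states of every mass for the mass-supercritical nonlinear Schr\"odinger equation with rotation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider standing waves of mass $c$ for the focusing, mass-supercritical nonlinear Schr\"odinger equation in a rotating harmonic trap. Luo and Yang found a ground state and a mountain pass solution when $c$ is small and the rotation speed is below a fixed fraction of the trapping frequency. We prove that a normalized ground state exists for every mass and every speed below the trapping frequency, with no symmetry assumption on the trap. In the round trap there is none above that frequency. The mountain pass solution also exists at all speeds below the trapping frequency. For large mass we find the exact speed beyond which the ground state energy in the round trap has order $-c^{1+\kappa}$, with $\kappa$ explicit. For small mass we obtain uniqueness and two-term asymptotics in the round trap, uniformly up to the trapping frequency.
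\end{abstract}

\maketitle

\section{Introduction and Main Results}

This paper concerns standing waves with prescribed mass for
\begin{equation}\label{nls}
i\partial_t\psi=-\tfrac12\Delta\psi+V(x)\psi-\Omega\cdot L\psi-a|\psi|^{p-2}\psi,\qquad (t,x)\in\R^+\times\R^N .
\end{equation}
Here $\Omega\cdot L=-i|\Omega|\,x^\perp\cdot\nabla$, where $x^\perp=(-x_2,x_1)$ if $N=2$ and $x^\perp=(-x_2,x_1,0)$ if $N=3$. We always assume
\[
a>0,\quad N=2,3,\quad 2+\frac4N<p<2^*,\quad V(x)=\frac12\sum_{j=1}^N\gamma_j^2x_j^2,\quad \gamma_j>0,\quad\min\{\gamma_1,\gamma_2\}=1,
\]
with $2^*=\infty$ for $N=2$ and $2^*=6$ for $N=3$. The last condition is a choice of units. The trap is called \emph{round} if $V=|x|^2/2$. For $N=3$ and $p=4$, \eqref{nls} is the Gross--Pitaevskii model of a rotating attractive Bose--Einstein condensate.

We write $\|\cdot\|_s$ for the norm of $L^s(\R^N)$ and work in $\Sigma=\{u\in H^1(\R^N,\C):xu\in L^2\}$ with its natural norm. A standing wave $e^{-i\omega t}u(x)$ corresponds to a weak solution of
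\begin{equation}\label{st}
\big(-\tfrac12\Delta+V-\Omega\cdot L\big)u-a|u|^{p-2}u=\omega u .
\end{equation}
The solutions of mass $c$ are the critical points on $S(c)=\{u\in\Sigma:\|u\|_2^2=c\}$ of
\[
I(u)=\frac12q(u)-\frac{2a}p\|u\|_p^p,\qquad q(u)=\|\nabla u\|_2^2+2\int V|u|^2-2\int\bar u\,(\Omega\cdot L)u .
\]
Let $\K_c$ be the set of these critical points, and put
\[
e(c)=\inf_{\K_c}I,\qquad \G_c=\{u\in\K_c:I(u)=e(c)\}.
\]
The elements of $\G_c$ are the \emph{normalized ground states}. We shall use the exponents
\[
\delta_p=\frac{N(p-2)}{2p},\qquad \theta_p=\frac4{p-2}-(N-1)\in(-1,1),\qquad \kappa=\frac{2}{1+\theta_p}=\frac{p-2}{p(1-\delta_p)} .
\]

For mass-subcritical and mass-critical powers, ground states were obtained as global minimizers in \cite{ANS,GLY}. In our range $p\delta_p>2$, and $I$ is unbounded below on $S(c)$. Following \cite{BBJV}, Luo and Yang \cite{LY} therefore studied
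\[
m_c^r=\inf_{S(c)\cap B(r)}I,\qquad B(r)=\{u\in\Sigma:q(u)\le r\},
\]
and its set of minimizers $\M_c^r$. (This form of $B(r)$ is the one in \cite[Remark 1.3]{LY}.) They proved that $\M_c^r$ is a nonempty stable set of solutions if $0<|\Omega|<1$ and $c<c_0$, where their $c_0$ tends to $0$ as $|\Omega|\to1$; see also \cite{AH}. Under the stronger condition
\begin{equation}\label{LYc}
|\Omega|<\sqrt{1-\Big(\frac2{p\delta_p}\Big)^2}
\end{equation}
they showed that for small $c$ these minimizers are ground states and that there is a mountain pass solution. Condition \eqref{LYc} says that the quadratic form obtained from $I$ by eliminating $\|u\|_p^p$ with the Pohozaev identity is coercive.

An, Guo, Luo and Molle \cite{AGLM} recently treated general magnetic potentials for $N=3$, $p=4$, and also proved uniqueness. In the round trap, their hypothesis for ground states is verified for $|\Omega|<\sqrt5/3$, which is \eqref{LYc} again. Dinh \cite{Di} studied the local minimizers and their ground state property at the single speed $|\Omega|=\gamma_1=\gamma_2$. In all these works the mass-supercritical ground states have small mass. Solutions of arbitrary mass have recently been found on compact graphs and bounded domains \cite{GW,So,BD}.

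Our first result removes both \eqref{LYc} and the smallness of the mass.

\begin{theorem}\label{T1}
Let $0\le|\Omega|<1$.
\begin{itemize}
\item[(i)] For every $c>0$, the set $\G_c$ is nonempty and compact in $\Sigma$.
\item[(ii)] For every $r>0$ there is $c_0>0$, independent of $\Omega$, such that $\G_c=\M_c^r$ for $c<c_0$.
\item[(iii)] There is $c_1>0$ such that $I|_{S(c)}$ has no local minimizer for $c>c_1$.
\end{itemize}
\end{theorem}

By (iii), the ground states of large mass cannot be found by local minimization; a related statement on $m_c^r$ is in \cite{AGLM}. Condition \eqref{LYc} is not needed for the second solution either.

\begin{theorem}\label{T2}
Let $0\le|\Omega|<1$, $c>0$ and $u_0,u_1\in S(c)$. Let $\gamma$ be the infimum of $\max_tI(g(t))$ over all paths $g$ in $S(c)$ from $u_0$ to $u_1$. If $\gamma>\max\{I(u_0),I(u_1)\}$, then $I(\hat u)=\gamma$ for some $\hat u\in\K_c$. In particular, for $c<c_0$ there is a mountain pass solution with energy larger than $m_c^r$.
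\end{theorem}

Both theorems rest on an estimate valid for all solutions.

\begin{theorem}\label{T3}
For every $\eps>0$ there is $C_\eps$ such that, for all $|\Omega|\le1$, $c>0$ and $u\in\K_c$,
\begin{equation}\label{apriori}
I(u)\ge\Big(\frac12-\frac1{p\delta_p}-\eps\Big)q(u)-C_\eps c^{1+\kappa}.
\end{equation}
\end{theorem}

Next we determine exactly when $e(c)$ is as negative as \eqref{apriori} permits. The answer involves the speed
\[
\Omega_*=\sqrt{1-\max\{\theta_p,0\}^2}.
\]
It is strictly larger than the bound in \eqref{LYc}, and it equals $1$ if and only if $p\ge2+\frac4{N-1}$.

\begin{theorem}\label{T4}
\begin{itemize}
\item[(i)] If $|\Omega|<\Omega_*$, there are $\beta,C>0$ such that
\[
I(u)\ge\beta q(u)-Cc^{1+\frac\kappa{1+\kappa}}\qquad\text{for all }c>0,\ u\in\K_c .
\]
If $|\Omega|=\Omega_*$, then $\liminf_{c\to\infty}c^{-1-\kappa}e(c)\ge0$.
\item[(ii)] If the trap is round and $\Omega_*<|\Omega|\le1$, there is $C>0$ such that
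\[
-Cc^{1+\kappa}\le e(c)\le-C^{-1}c^{1+\kappa}\qquad\text{for all large }c.
\]
\item[(iii)] Let the trap be round and $c>0$. Then $e(c)$ is finite if $|\Omega|\le1$, and $e(c)=-\infty$ if $|\Omega|>1$.
\end{itemize}
\end{theorem}

Finally we describe the ground states of small mass. Let $\psi_0=\pi^{-N/4}e^{-|x|^2/2}$ and $\mu_0=\|\psi_0\|_p^p$. For $y$ in the $(x_1,x_2)$-plane let $\tau_yu(x)=e^{iy^\perp\cdot x}u(x-y)$.

\begin{theorem}\label{T5}
Let the trap be round. There are $c_2>0$ and positive radial functions $u_c$, $0<c<c_2$, all independent of $\Omega$, such that
\[
\G_c=\{e^{i\alpha}u_c\}_{\alpha}\quad\text{if }|\Omega|<1,\qquad \G_c=\{e^{i\alpha}\tau_yu_c\}_{\alpha,y}\quad\text{if }|\Omega|=1 .
\]
As $c\to0$ we have $\|u_c-\sqrt c\,\psi_0\|_\Sigma^2=O(c^{p-1})$, and the frequency and energy satisfy
\[
\omega_c=\frac N2-a\mu_0c^{\frac{p-2}2}+O(c^{p-2}),\qquad e(c)=\frac N2c-\frac{2a}p\mu_0c^{\frac p2}+O(c^{p-1}).
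\]
\end{theorem}

\noindent\textbf{Remark 1.1} In \cite{LY} the limit of $\omega_c$ was only located in an interval. By Theorem \ref{T5} it equals $N/2$. The stable set of \cite[Theorem 1.3]{LY} is, for small $c$, the orbit of a single standing wave.

\smallskip
\noindent\textbf{Remark 1.2} In the round trap, Theorems \ref{T1}, \ref{T4} and \ref{T5} decide the existence of a ground state for every pair $(|\Omega|,c)$, except when $|\Omega|=1$ and $c\ge c_2$. There we show that $e(c)$ is finite, but not that it is attained. We also do not determine the best value of $c_0$.

\smallskip
We now describe the proofs. In the Pohozaev identity the Coriolis force is multiplied by the unbounded field $x$, and this is the origin of \eqref{LYc}. When $q(u)$ is large, however, $|u|^p$ is concentrated on few small cubes. We test the equation with a bounded field that acts as a dilation on those cubes, and obtain Theorem \ref{T3}. Struwe's monotonicity trick \cite{Je,BCJS} then shows that minimax levels are critical. A symmetric linking in the spirit of \cite{BV} gives $\K_c\ne\emptyset$.

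For large mass the cubes may form long filaments, and only the directions across a filament can be dilated at small cost. We construct a field that does this by optimal transport. Testing a stress tensor with a Brenier potential is an idea used by Serre \cite{Se}, and the regularization we apply is that of Lasry and Lions \cite{LL}. The matching solutions are thin vortex rings, related to the solutions concentrating on spheres in \cite{AMN}. Theorem \ref{T5} comes from an expansion in the lowest Landau level; for $p=4$ the limiting problem is studied in \cite{GGT}.

Section 2 contains the preliminary lemmas. Theorems \ref{T1}--\ref{T3} are proved in Section 3, Theorem \ref{T4} in Section 4 and Theorem \ref{T5} in Section 5.

\section{Preliminary Results}

Multiplying $u$ by $(2a)^{1/(p-2)}$, we assume from now on that $a=\frac12$. Put
\[
A=|\Omega|x^\perp,\qquad D=\nabla-iA,\qquad W=2V-|A|^2,\qquad J=\im(\bar uDu).
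\]
Then $q(u)=\|Du\|_2^2+\int W|u|^2$, and \eqref{st} becomes
\begin{equation}\label{mag}
-D\cdot Du+Wu=2\omega u+|u|^{p-2}u .
\end{equation}
In this section $|\Omega|\le1$, and the constants in the displayed estimates and the lemmas do not depend on $\Omega$. We have $W\ge0$ and $|\nabla W|\le C\sqrt W$. The diamagnetic inequality $|\nabla|u||\le|Du|$ and the Gagliardo--Nirenberg inequality give
\begin{equation}\label{GN}
\|u\|_p^p\le Cq(u)^{p\delta_p/2}\|u\|_2^{p(1-\delta_p)}.
\end{equation}
Recall also that $\Sigma$ embeds compactly in $L^s$ for $2\le s<2^*$, and that $\sqrt q$ is an equivalent norm on $\Sigma$ for each fixed $|\Omega|<1$.

The first lemma is the usual local conservation of mass and momentum, cf. \cite{CCL}.

\begin{lemma}\label{Lvir}
Let $u\in\K_c$, and let $Y$ be a smooth vector field with bounded first and second derivatives. Then $\dv J=0$ and
\begin{align}
\frac{p-2}{2p}\int(\dv Y)|u|^p={}&\int\sum_{j,k}\partial_kY_j\re(\overline{D_ju}D_ku)+\frac12\int\nabla(\dv Y)\cdot\re(\bar uDu)\notag\\
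&-\int Y\cdot\Big(2|\Omega|J^\perp+\frac12|u|^2\nabla W\Big).\label{vir}
\end{align}
If $Y$ is bounded, the last two integrals are at most $C(\|\nabla\dv Y\|_\infty+\|Y\|_\infty)\sqrt{c\,q(u)}$ in modulus.
\end{lemma}

\begin{proof}
Since $p<2^*$, elliptic regularity gives $u\in H^2_{loc}$. By \eqref{mag}, $\dv J=\im(\bar u\,D\cdot Du)=0$.

Suppose first that $Y$ has compact support, and let $w=Y\cdot Du+\frac12(\dv Y)u$. Then $\re(\bar wu)=\frac12\dv(Y|u|^2)$. Using $[D_k,D_j]=-i(\partial_kA_j-\partial_jA_k)$ we also find
\begin{align*}
\re(\overline{Dw}\cdot Du)={}&\sum_{j,k}\partial_kY_j\re(\overline{D_ju}D_ku)+\tfrac12\dv(Y|Du|^2)\\
&-2|\Omega|\,Y\cdot J^\perp+\tfrac12\nabla(\dv Y)\cdot\re(\bar uDu).
\end{align*}
Testing \eqref{mag} with $w$ gives \eqref{vir}. In general, apply this to $\zeta(x/R)Y$ with a cutoff $\zeta$ and let $R\to\infty$. Dominated convergence applies since $u\in\Sigma$. The last assertion is the Cauchy--Schwarz inequality.
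\end{proof}

\begin{lemma}\label{Lcub}
Let $u\in S(c)$, $\Lambda\ge q(u)$, $0<\eta<1$ and $h=\eta^{-1}\sqrt{c/\Lambda}$. There is a union $E$ of $n$ cubes of the grid of mesh $h$ such that
\[
n\le C_\eta\Lambda(c/\Lambda)^{1/\kappa},\qquad \int_{\R^N\setminus E}|u|^p\le2\eta\Lambda .
\]
\end{lemma}

\begin{proof}
For a cube $Q$ of the grid let $\Lambda_Q=\int_Q(|\nabla|u||^2+h^{-2}|u|^2)$. Then $\sum_Q\Lambda_Q\le2\Lambda$. The rescaled Sobolev inequality reads $\int_Q|u|^p\le Ch^{p(1-\delta_p)}\Lambda_Q^{p/2}$. Let $E$ consist of the cubes with $\int_Q|u|^p>\eta\Lambda_Q$. Each of them has $\Lambda_Q\ge C_\eta^{-1}h^{-2/\kappa}$, which bounds their number. Summing over the other cubes gives the second estimate.
\end{proof}

\begin{lemma}\label{Lot}
Let $G\subset\R^2$ be bounded and open. There is $\phi\in C^{1,1}(\R^2)$ such that
\[
|\nabla\phi|\le2|G|^{1/2},\qquad 0\le\nabla^2\phi\le\mathrm{Id}\ \text{ a.e. in }\R^2,\qquad \Delta\phi\ge1\ \text{ a.e. in }G .
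\]
\end{lemma}

\begin{proof}
We may assume $G\neq\emptyset$. By the theorems of Brenier and McCann \cite[Theorems 2.12 and 4.8]{Vi}, there is a convex function $\phi_0$ whose gradient pushes the uniform probability measure on $G$ to that on the centered disc of area $4|G|$. Its Alexandrov Hessian satisfies $\det\nabla^2\phi_0=4$ a.e. in $G$. Replacing $\phi_0$ by the supremum of its supporting affine functions with slope in this disc does not change it on $G$. So we may assume that $\phi_0$ is $2|G|^{1/2}$-Lipschitz on $\R^2$. Define
\[
\phi_1(y)=\sup_w\Big(\phi_0(y+w)-\frac{|w|^2}2\Big),\qquad \phi(x)=\inf_w\Big(\phi_1(x+w)+\frac{|w|^2}2\Big).
\]
Both functions are convex and $2|G|^{1/2}$-Lipschitz. As the Moreau envelope of a convex function, $\phi$ is $C^{1,1}$ with $0\le\nabla^2\phi\le\mathrm{Id}$.

Let $f=\frac12|x|^2-\phi_0$. Its Legendre transform is $f^*=\frac12|y|^2+\phi_1$, so its convex envelope is $f^{**}=\frac12|x|^2-\phi$. At almost every $x\in G$, both $\phi_0$ and $\phi$ have second order expansions and $\nabla^2\phi_0(x)$ has an eigenvalue at least $2$. At such a point $f$ has no supporting affine function, hence $f^{**}(x)<f(x)$. Since $f$ is continuous and superlinear, $f^{**}$ is then affine on a nontrivial segment issuing from $x$. Its unit direction $\xi$ satisfies $\xi\cdot\nabla^2\phi(x)\xi=1$. As $\nabla^2\phi(x)\ge0$, we get $\Delta\phi(x)\ge1$.
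\end{proof}

\section{Proof of Theorems \ref{T1}--\ref{T3}}

\begin{proof}[\bf Proof of Theorem \ref{T3}]
Apply Lemma \ref{Lcub} with $\Lambda=q(u)+Kc^{1+\kappa}$, where $K$ will be chosen below. The projection of $E$ on the $j$-th axis is a union of at most $n$ intervals of length $h$. Choose a smooth $\chi_j:\R\to[0,1]$ with compact support, equal to $1$ on this projection, with $|\chi_j'|\le C/h$ and $\int\chi_j\le3nh$. Let
\[
Y_j(x)=\int_{-\infty}^{x_j}\chi_j .
\]
Then $|Y|\le Cnh$ and $\dv Y\ge0$, while $\dv Y=N$ on $E$. The first integral on the right of \eqref{vir} is $\int\sum_j\chi_j|D_ju|^2\le q(u)$. Hence
\begin{align*}
\delta_p\|u\|_p^p&\le q(u)+2\eta\Lambda+C(h^{-1}+nh)\sqrt{c\Lambda}\\
&\le q(u)+\Lambda\big(C\eta+C_\eta c\,(c/\Lambda)^{1/\kappa}\big)\le q(u)+\Lambda\big(C\eta+C_\eta K^{-1/\kappa}\big).
\end{align*}
Taking first $\eta$ small and then $K$ large, we obtain $\delta_p\|u\|_p^p\le(1+\eps)q(u)+C_\eps c^{1+\kappa}$. This implies \eqref{apriori}.
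\end{proof}

In the rest of this section $|\Omega|<1$. Constants may depend on $\Omega$, except in the proof of Theorem \ref{T1}(ii).

\begin{proposition}\label{Pcomp}
If $u_k\in\K_{c_k}$, $c_k\to c>0$ and $\sup_kI(u_k)<\infty$, then a subsequence converges in $\Sigma$ to an element of $\K_c$.
\end{proposition}

\begin{proof}
By Theorem \ref{T3}, $(u_k)$ is bounded in $\Sigma$. So the multipliers $\omega_k=(q(u_k)-\|u_k\|_p^p)/(2c_k)$ are bounded. Along a subsequence, $\omega_k$ converges and $u_k\to u$ weakly in $\Sigma$ and strongly in $L^2\cap L^p$. Testing the equation with $u_k-u$ gives $q(u_k-u)\to0$.
\end{proof}

\begin{proposition}\label{Pmm}
Let $F_0\subset S(c)$ be compact and nonempty, and let $\mathcal F$ be a nonempty family of compact subsets of $S(c)$ containing $F_0$. Assume that $\mathcal F$ is invariant under all odd continuous maps $S(c)\to S(c)$ that fix $F_0$ pointwise. If
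\[
\gamma:=\inf_{F\in\mathcal F}\max_FI>\max_{F_0}I,
\]
then $I(u)=\gamma$ for some $u\in\K_c$.
\end{proposition}

\begin{proof}
For $0<s\le1$ let $I^s=\frac12q-\frac sp\|\cdot\|_p^p$, and let $\gamma(s)$ be its minimax value over $\mathcal F$. This function is nonincreasing and upper semicontinuous, so $\gamma(s)\to\gamma$ as $s\uparrow1$. Fix a point $s<1$ where it is differentiable, so close to $1$ that $\max_{F_0}I^s<\gamma(s)$. We claim that $\gamma(s)$ is a critical value of $I^s|_{S(c)}$.

Put $M=|\gamma'(s)|+2$. For each small $t>0$ there is $F_t\in\mathcal F$ with
\[
\max_{F_t}I^s\le\max_{F_t}I^{s-t}\le\gamma(s)+Mt .
\]
If $u\in F_t$ and $I^s(u)\ge\gamma(s)-t$, then $\|u\|_p^p=p(I^{s-t}(u)-I^s(u))/t\le p(M+1)$. Thus $q(u)\le K$, with $K$ independent of $t$.

Bounded Palais--Smale sequences of $I^s|_{S(c)}$ are precompact, by the argument in Proposition \ref{Pcomp}. If the claim fails, there is therefore $\beta>0$ such that the gradient of $I^s|_{S(c)}$ has norm at least $\beta$ on
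\[
\{q\le K+2,\ |I^s-\gamma(s)|\le2\beta\},
\]
and such that this set misses $F_0$. Multiply the negative gradient by an even Lipschitz cutoff that is supported in this set and equals $1$ on $\{q\le K+1,\ |I^s-\gamma(s)|\le\beta\}$. The time-one map $\mathcal D$ of the resulting flow is odd, fixes $F_0$ and does not increase $I^s$. A trajectory starting in $\{q\le K\}$ stays in $\{q\le K+1\}$ for a fixed time. So for some $\beta'>0$, $\mathcal D$ maps $\{q\le K,\ I^s\le\gamma(s)+\beta'\}$ into $\{I^s\le\gamma(s)-\beta'\}$. For $Mt<\beta'$ we get $\max_{\mathcal D(F_t)}I^s<\gamma(s)$, a contradiction.

If $v_s$ is the critical point just found, then $u_s=s^{1/(p-2)}v_s$ solves \eqref{mag}. It has mass $s^{2/(p-2)}c$ and energy $s^{2/(p-2)}\gamma(s)$. Let $s\uparrow1$ along points of differentiability and apply Proposition \ref{Pcomp}.
\end{proof}

\begin{proposition}\label{Pne}
$\K_c\ne\emptyset$ for every $c>0$.
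\end{proposition}

\begin{proof}
Let $\sigma=\frac N2-\frac2{p-2}\in(0,1)$ and let $\rho$ be large. Constants may depend on $c$, but not on $\rho$.

\emph{Step 1. There are $n\le C\rho^\sigma$ and an odd continuous map $\Phi:\Sigma\to\C^n$ such that}
\begin{equation}\label{barrier}
u\in S(c),\quad\|u\|_p^p=\rho,\quad\Phi(u)=0\quad\Longrightarrow\quad q(u)\ge\rho .
\end{equation}
Enumerate the dyadic cubes of all sizes as $Q_1,Q_2,\dots$, let $h_k$ be the side of $Q_k$, and put
\[
b_k(u)=h_k^{\frac2{p-2}-N}\int_{Q_k}u .
\]
By H\"older's inequality, $|b_k(u)|\le\|u\|_{p\delta_p}\le C\|u\|_\Sigma$.

Suppose that $|b_k(u)|\le\eta$ for all $k$. We use Hedberg's argument \cite{He}; compare the refined Sobolev inequalities in \cite{Le}. Let $g$ be the Hardy--Littlewood maximal function of $|\nabla u|$. Summing the Poincar\'e inequality over the dyadic cubes that contain $x$ and have side at most $h$ gives
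\[
|u(x)|\le\eta h^{-\frac2{p-2}}+Chg(x)\qquad\text{for a.e. }x\text{ and all }h\in2^{\mathbb Z}.
\]
Optimizing in $h$ yields $|u|^p\le C\eta^{p-2}g^2$, hence $\|u\|_p^p\le C\eta^{p-2}\|\nabla u\|_2^2$. We fix $\eta$ so small that this implies $\|u\|_p^p\le q(u)$.

Now let $u\in S(c)$ and $\|u\|_p^p=\rho$. If $|b_k(u)|>\eta$, then
\[
\int_{Q_k}|u|^2\ge\eta^2h_k^{2\sigma},\qquad \int_{Q_k}|u|^p\ge\eta^ph_k^{2\sigma-2}.
\]
The number of such $k$ is thus at most $C\sum_{h\in2^{\mathbb Z}}\min\{h^{-2\sigma},\rho h^{2-2\sigma}\}$. This is bounded by a positive integer $n\le C\rho^\sigma$. Let $T(z)=\max\{1-\eta/|z|,0\}z$, an odd Lipschitz function on $\C$, and define
\[
\Phi_j(u)=\sum_{k\ge1}2^{-jk}\,T(b_k(u)),\qquad j=1,\dots,n .
\]
This map is odd and continuous. Under the hypotheses of \eqref{barrier}, at most $n$ of the numbers $T(b_k(u))$ are nonzero. Since Vandermonde matrices are invertible, all of them vanish. So $|b_k(u)|\le\eta$ for all $k$, and \eqref{barrier} follows.

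\emph{Step 2. Linking.} Let $Z$ be the complex span of $n+1$ translates of a fixed test function, with disjoint supports in a centered ball of radius $Cn^{1/N}$. On $Z_c=Z\cap S(c)$ we have $\|u\|_p^p\le C<\rho$ and $I(u)\le Cn^{2/N}=o(\rho)$. Choose $l$ so large that $u^l=l^{N/2}u(l\,\cdot)$ satisfies $\|u^l\|_p^p>\rho$ and $I(u^l)<0$ for all $u\in Z_c$.

Let $\mathcal A=\{v\in Z:c\le\|v\|_2^2\le4c\}$. Consider the odd continuous maps $g:\mathcal A\to S(c)$ with $g(u)=u$ and $g(2u)=u^l$ for $u\in Z_c$. Dilations provide one such map. For any such $g$, the set
\[
O=\{v\in Z:\|v\|_2^2<c\}\cup\{v\in\mathcal A:\|g(v)\|_p^p<\rho\}
\]
is a bounded symmetric open neighborhood of $0$ in $Z$, and $\|g\|_p^p=\rho$ on $\partial O$. By the Borsuk--Ulam theorem, $\Phi\circ g$ has a zero on $\partial O$. Hence \eqref{barrier} gives $\max I\circ g\ge(\frac12-\frac1p)\rho$. For large $\rho$, Proposition \ref{Pmm} applies to the images of these maps, with $F_0=\{u,u^l:u\in Z_c\}$.
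\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T1}]
(i) By Proposition \ref{Pne} and Theorem \ref{T3}, $e(c)$ is finite. By Proposition \ref{Pcomp}, every minimizing sequence in $\K_c$ has a subsequence converging to an element of $\G_c$.

(ii) Let $\lambda=\sum_j\gamma_j$, and let $\varphi$ be the normalized positive ground state of $-\Delta+2V$. It is real, so $q(\varphi)=\lambda$. By \eqref{GN}, if $c$ is small, independently of $\Omega$, then
\begin{equation}\label{well}
I\ge q/4\ \text{ on }S(c)\cap B(r),\qquad m_c^r\le I(\sqrt c\,\varphi)\le\lambda c/2<r/4 .
\end{equation}
The compact embedding shows that $m_c^r$ is attained. By \eqref{well} the minimizers have $q<r$, so $\M_c^r\subset\K_c$. Conversely, if $u\in\K_c$ and $I(u)\le m_c^r$, Theorem \ref{T3} gives $q(u)\le C(c+c^{1+\kappa})$. For small $c$ this is less than $r$, so $u\in\M_c^r$.

(iii) Let $u$ be a local minimizer. Put $x_0=c^{-1}\int x|u|^2$ and $\xi_0=c^{-1}\int\im(\bar u\nabla u)$, and let $\mathfrak h(x,\xi)=|\xi-A(x)|^2+W(x)$. Replacing $u$ by $e^{i\xi\cdot x}u(x-y)$ preserves its Lebesgue norms and changes $q$ by $c\,[\mathfrak h(x_0+y,\xi_0+\xi)-\mathfrak h(x_0,\xi_0)]$. Since $\mathfrak h$ is positive definite, $x_0=0$.

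For $\re\int\bar uv=0$, the second variation gives
\begin{equation}\label{second}
q(v)-2\omega\|v\|_2^2\ge\int|u|^{p-2}|v|^2+(p-2)\int|u|^{p-4}(\re\bar uv)^2 .
\end{equation}
Taking for $v$ a suitable complex multiple of $\varphi$, we get $2\omega\le\lambda$. If $f$ is real, bounded and $1$-Lipschitz, testing \eqref{mag} with $f^2u$ gives
\[
q(fu)=2\omega\|fu\|_2^2+\int f^2|u|^p+\int|\nabla f|^2|u|^2 .
\]
If also $\int f|u|^2=0$, then \eqref{second} yields
\[
\int f^2|u|^p\le\frac c{p-2},\qquad \int Wf^2|u|^2\le\lambda\int f^2|u|^2+Cc .
\]
Since $x_0=0$, we may let $f\to x_j$ through truncations minus their means. We obtain $\int|x|^2|u|^p\le Cc$ and $\int|x|^4|u|^2\le C\|xu\|_2^2+Cc$. By Cauchy--Schwarz, $\|xu\|_2^2\le Cc$. So half of the mass lies in a ball $\{|x|<R\}$ independent of $c$. As $\frac4{p-2}<N$,
\[
\frac c2\le\Big(\int|x|^2|u|^p\Big)^{\frac2p}\Big(\int_{|x|<R}|x|^{-\frac4{p-2}}\Big)^{1-\frac2p}\le Cc^{\frac2p}.
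\]
This bounds $c$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T2}]
Apply Proposition \ref{Pmm} to the images of the paths. For $c<c_0$, take $u_0\in\M_c^r$ and a dilate $u_1=u_0^l$ with $q(u_1)>r$ and $I(u_1)<0$. Every path meets $\{q=r\}$, so $\gamma\ge r/4>m_c^r$ by \eqref{well}.
\end{proof}

\section{Proof of Theorem \ref{T4}}

\begin{proof}[\bf Proof of Theorem \ref{T4}(i)]
Let $u\in\K_c$, $\eps>0$ and $\kappa'=\kappa/(1+\kappa)$. Apply Lemma \ref{Lcub} with $\Lambda=q(u)+Kc^{1+\kappa'}$. Let $G$ be the $h$-neighborhood of the projection of $E$ on the $(x_1,x_2)$-plane, so that $|G|\le9nh^2$. Mollifying the function of Lemma \ref{Lot} at scale $h$, we obtain a smooth $\phi(x_1,x_2)$ whose $2\times2$ Hessian $M$ satisfies
\[
0\le M\le\mathrm{Id},\qquad\operatorname{tr}M\ge1\ \text{ on }E,\qquad|\nabla M|\le C/h,\qquad|\nabla\phi|\le C\sqrt n\,h .
\]
All error terms below are bounded by
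\[
\mathcal E:=2\eta\Lambda+C(h^{-1}+\sqrt n\,h)\sqrt{c\Lambda}\le\Lambda\Big(C\eta+C_\eta\big[c\,(c/\Lambda)^{1/\kappa'}\big]^{1/2}\Big).
\]
Choosing $\eta$ small and then $K$ large, we arrange that
\begin{equation}\label{err}
\mathcal E\le\eps q(u)+C_\eps c^{1+\kappa'}.
\end{equation}

Write $D'=(D_1,D_2)$ and set
\begin{gather*}
T_\perp=\int|M^{1/2}D'u|^2,\qquad T_\parallel=\int|(\mathrm{Id}-M)^{1/2}D'u|^2,\qquad P=\frac{p-2}{2p}\|u\|_p^p,\\
X=\int A\cdot J,\qquad U=\int\sum_{j=1,2}(\gamma_j^2-|\Omega|^2)x_j^2|u|^2,\qquad U_3=\int\gamma_3^2x_3^2|u|^2,
\end{gather*}
with $U_3=0$ if $N=2$. For $N=3$, \eqref{vir} with $Y=x_3e_3$ gives $\|\partial_3u\|_2^2=P+U_3$. In both dimensions, therefore,
\begin{equation}\label{qI}
q(u)=T_\parallel+T_\perp+U+(N-2)P+2U_3,\qquad 2I(u)=q(u)-(N-1+\theta_p)P .
\end{equation}
The choices $Y=x_1e_1+x_2e_2$ and $Y=\nabla\phi$ in \eqref{vir} give
\begin{equation}\label{two}
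2P=T_\parallel+T_\perp+2X-U,\qquad P\le T_\perp+\mathcal E .
\end{equation}
Combining \eqref{qI} with the identity in \eqref{two}, we have for every $\theta\in[0,1)$
\begin{equation}\label{dec}
2I(u)=\big[(1-\theta)T_\parallel+(1+\theta)U-2\theta X\big]+(1-\theta)(T_\perp-P)+(\theta-\theta_p)P+2U_3 .
\end{equation}

The key point is that $X$ can be estimated without $T_\perp$. Since $\dv J=0$ and $(1+|x|)J\in L^1$, we have $\int J\cdot\nabla(A\cdot\nabla\phi)=0$. With $M$ acting on the first two components, this gives
\[
\Big|\int A\cdot MJ\Big|\le\|\nabla\phi\|_\infty\|J\|_1\le\mathcal E .
\]
Also $|A\cdot(\mathrm{Id}-M)J|\le|A||u|\,|(\mathrm{Id}-M)^{1/2}D'u|$. Hence, if $|\Omega|<1$,
\begin{equation}\label{Xb}
|X|\le\frac{|\Omega|}{\sqrt{1-|\Omega|^2}}\sqrt{T_\parallel U}+\mathcal E .
\end{equation}

Suppose that $|\Omega|<\Omega_*$. Choose $\theta>\max\{\theta_p,0\}$ with $|\Omega|^2<1-\theta^2$. Equivalently, $\theta^2|\Omega|^2<(1-\theta^2)(1-|\Omega|^2)$. By \eqref{Xb}, the bracket in \eqref{dec} is at least $\beta_1(T_\parallel+U)-2\mathcal E$, with $\beta_1>0$ independent of $\eps$. So $2I(u)+3\mathcal E$ dominates a fixed positive combination of the five nonnegative numbers
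\[
T_\parallel,\quad U,\quad T_\perp-P+\mathcal E,\quad P,\quad U_3 .
\]
By \eqref{qI} it dominates a fixed positive multiple of $q(u)$. We conclude by taking $\eps$ small in \eqref{err}.

If $|\Omega|=\Omega_*$, take $\theta=\max\{\theta_p,0\}$. The same computation gives $2I(u)\ge-3\mathcal E$; when $\theta=0$, \eqref{Xb} is not needed. If $I(u)\le0$, then $q(u)\le Cc^{1+\kappa}$ by Theorem \ref{T3}. So $e(c)\ge-C\eps c^{1+\kappa}-C_\eps c^{1+\kappa'}$ for every $\eps>0$.
\end{proof}

From now on the trap is round. We write $q_0,I_0$ and $q_1,I_1$ for $q,I$ at $|\Omega|=0$ and $|\Omega|=1$. Let $z=x_1+ix_2=\varrho e^{i\vartheta}$ and $\psi_m=z^m\psi_0/\sqrt{m!}$. For $m\ge1$, let $\Sigma_m$ be the space of functions $u=f(\varrho,x_3)e^{im\vartheta}$ in $\Sigma$, where $x_3$ is absent if $N=2$. On $\Sigma_m$ we have $\Omega\cdot L=m|\Omega|$. By symmetric criticality, every local minimizer $u$ of $I_0$ on $S(c)\cap\Sigma_m$ therefore satisfies
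\begin{equation}\label{shift}
u\in\K_c,\qquad I(u)=I_0(u)-|\Omega|mc\qquad\text{for every }\Omega .
\end{equation}

\begin{proof}[\bf Proof of Theorem \ref{T4}(ii)]
The lower bound follows from Theorem \ref{T3}. For the upper bound put $d=N-1$, $\nu=\frac{p-2}2$ and $\theta=\theta_p=\frac2\nu-d$. Since $\Omega_*<1$, we have $\theta>0$, that is, $d\nu<2$.

\emph{Step 1. A weighted inequality.} Write $u\in S(c)\cap\Sigma_m$ as $(2\pi\varrho)^{-1/2}g\,e^{im\vartheta}$, with $g\in H_0^1$ of the half-space $\{\varrho>0\}\subset\R^d$. Let $T=\int|\nabla g|^2$ and $H=\int\varrho^{-2}|g|^2$. Then $\int|g|^2=c$ and
\begin{equation}\label{red}
2I_0(u)=T+\big(m^2-\tfrac14\big)H+\|xu\|_2^2-\frac2p(2\pi)^{-\nu}\int\varrho^{-\nu}|g|^p .
\end{equation}
Let $C_d$ be the best constant in $\|g\|_p^p\le C_d\|\nabla g\|_2^{d\nu}\|g\|_2^{p-d\nu}$ on $\R^d$. We claim that for $0<\eps<1$,
\begin{equation}\label{wGN}
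\int\varrho^{-\nu}|g|^p\le\frac{e^{\eps\nu}}{1-\eps}\,C_d\big((1+\eps)T+C_\eps H\big)^{\frac{d\nu}2}H^{\frac\nu2}c^{\frac{p-N\nu}2}.
\end{equation}
Take $\chi\in C_c^\infty((0,\eps))$ with $0\le\chi\le1$ and $\int\chi^p\ge(1-\eps)\eps$. Let $g_k=\chi(\log\varrho-s-k\eps)g$ for $k\in\mathbb Z$. By averaging over $s$, we can choose $s$ so that $\sum_k\int\varrho^{-\nu}|g_k|^p\ge(1-\eps)\int\varrho^{-\nu}|g|^p$. Denote by $T_k,H_k,c_k$ the three quadratic integrals of $g_k$. On the support of $g_k$, $\varrho$ varies by a factor at most $e^\eps$, so
\[
\int\varrho^{-\nu}|g_k|^p\le e^{\eps\nu}C_d\,T_k^{\frac{d\nu}2}H_k^{\frac\nu2}c_k^{\frac{p-N\nu}2}.
\]
The exponents are positive with sum $p/2>1$. Moreover $\sum T_k\le(1+\eps)T+C_\eps H$, $\sum H_k\le H$ and $\sum c_k\le c$. H\"older's inequality gives \eqref{wGN}.

\emph{Step 2. The limiting function.} Given $b>0$, choose integers $m=m(c)$ such that
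\[
\tfrac2p(2\pi)^{-\nu}C_d\,(c\,m^{-1/\kappa})^\nu\to b\qquad\text{as }c\to\infty.
\]
Thus $m$ is comparable to $c^\kappa$. Put $\tau=T/(mc)$ and $t=mH/c$. By Cauchy--Schwarz, $\|xu\|_2^2\ge c^2/H=mc/t$. So \eqref{red} and \eqref{wGN} give, uniformly for bounded $\tau$ and $t$,
\begin{equation}\label{low}
\frac{2I_0(u)}{mc}\ge F(\tau,t)-o(1),\qquad F(\tau,t)=\tau+t+\frac1t-b\,\tau^{\frac{d\nu}2}t^{\frac\nu2}.
\end{equation}
Since $d\nu<2$, the minimum of $F(\cdot,t)$ is attained at a positive point. It equals
\[
F_1(t)=t+t^{-1}-b't^{1/\theta},
\]
where $b'$ ranges over $(0,\infty)$ as $b$ does. We have $tF_1'(t)=t^{1/\theta}(k(t)-b'/\theta)$, where $k(t)=(t-t^{-1})t^{-1/\theta}$. The function $k$ is increasing on $(0,t_*]$, with $t_*=\sqrt{(1+\theta)/(1-\theta)}$.

For $t_0\in(1,t_*)$ choose $b$ so that $b'=\theta k(t_0)$. Then
\[
F_1(t_*)>F_1(t_0)=(1-\theta)t_0+\frac{1+\theta}{t_0}.
\]
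The right side tends to $2\sqrt{1-\theta^2}=2\Omega_*$ as $t_0\uparrow t_*$. We can therefore fix $t_0$, $b$ and a number $\beta$ with
\[
F_1(t_0)<\beta<\min\{F_1(t_*),2|\Omega|\}.
\]
Let $\tau_0$ minimize $F(\cdot,t_0)$, and fix $\tau_*>\tau_0$ such that $F(\tau_*,t)\ge\beta+1$ for all $t\le t_*$.

\emph{Step 3. The solution.} Minimize $I_0$ over the functions $u\in S(c)\cap\Sigma_m$ with $\tau\le\tau_*$ and $t\le t_*$. As a trial function take
\[
g=\sqrt c\,l^{d/2}\varphi\big(l(\varrho-\sqrt{m/t_0}),\,lx_3\big),\qquad l=\sqrt{\tau_0m},
\]
where $\varphi\in C_c^\infty(\R^d)$, $\|\varphi\|_2=\|\nabla\varphi\|_2=1$, and $\|\varphi\|_p^p$ is close to $C_d$. It has $\tau=\tau_0$ and $t\to t_0$. By \eqref{red}, it satisfies $2I_0<\beta mc$ for large $c$.

The constraints bound $\|\nabla u\|_2$, so minimizing sequences are bounded in $\Sigma$. The nonnegative quadratic forms $T$ and $H$ are weakly lower semicontinuous. Hence a minimizer $u$ exists. By \eqref{low} it has $\tau<\tau_*$ and $t<t_*$ for large $c$. Now \eqref{shift} gives $e(c)\le(\beta/2-|\Omega|)mc\le-C^{-1}c^{1+\kappa}$.
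\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T4}(iii)]
Fix $c$. For $u=fe^{im\vartheta}\in S(c)\cap\Sigma_m$, let $w=|f|\sin m\vartheta$ for $0<\vartheta<\pi/m$ and $w=0$ elsewhere. Then
\[
\|w\|_2^2=\frac c{4m},\qquad\|\nabla w\|_2^2\le\frac{\|\nabla u\|_2^2}{4m},\qquad\|w\|_p^p=\frac{C_p}m\|u\|_p^p .
\]
The Gagliardo--Nirenberg inequality for $w$ gives $\|u\|_p^p\le C(c)\,m^{1-p/2}\|\nabla u\|_2^{p\delta_p}$. On the set $\{u\in S(c)\cap\Sigma_m:q_0(u)\le4mc\}$ we thus have $I_0=\frac12q_0-o(m)$ as $m\to\infty$.

Since $q_0(\sqrt c\,\psi_m)=(N+2m)c$, for large $m$ the minimum of $I_0$ on this set is at most $(m+\frac N2)c$. It is attained at a point with $q_0<4mc$. By \eqref{shift},
\[
e(c)\le\Big(\frac N2+(1-|\Omega|)m\Big)c\qquad\text{for all large }m.
\]
Together with Theorem \ref{T3}, this proves (iii).
\end{proof}

\section{Proof of Theorem \ref{T5}}

The operator associated with $q_1$ has spectrum in $\{N,N+2,\dots\}$ and commutes with every $\tau_y$. Its lowest eigenspace is $\mathcal L=\{F(z)\psi_0\in L^2:F\text{ entire}\}$, with orthonormal basis $(\psi_k)_{k\ge0}$. The orthogonal projection $\Pi$ on $\mathcal L$ therefore satisfies
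\begin{equation}\label{gap}
q_1(v-\Pi v)\le C\big(q_1(v)-N\|v\|_2^2\big).
\end{equation}
Functions in $\mathcal L$ vanish at infinity, and weak convergence in $\mathcal L$ implies pointwise convergence. We use the theorem of Lieb \cite{Li} and Carlen \cite{Ca}:
\begin{equation}\label{LC}
\|f\|_p^p\le\mu_0\|f\|_2^p\ \text{ on }\mathcal L,\quad\text{with equality only for }f=\zeta_1e^{\zeta_2z}\psi_0,\ \ \zeta_1,\zeta_2\in\C .
\end{equation}

\begin{proof}[\bf Proof of Theorem \ref{T5}]
Let $\eps=c^{(p-2)/2}$ and
\[
E_\eps(v)=\frac{q_1(v)-N\|v\|_2^2}{2\eps}-\frac1p\|v\|_p^p .
\]
Then $I_1(\sqrt c\,v)=\frac N2c+c\,\eps E_\eps(v)$ for $v\in S(1)$. We write $\langle\cdot,\cdot\rangle$ for the complex $L^2$ product.

\emph{Step 1. The radial solution.} Let $U\ge0$ minimize $E_\eps$ among the real radial $v\in S(1)$ with $q_0(v)\le N+1$. From $E_\eps(U)\le E_\eps(\psi_0)=-\mu_0/p$ we get $q_0(U)\le N+C\eps$. So $U\to\psi_0$ in $\Sigma$, and for small $\eps$ there is $\mu\in\R$ with
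\[
(-\Delta+|x|^2-N)U=\eps(U^{p-1}-\mu U).
\]
By the maximum principle $U>0$. Testing with $\psi_0$ gives $\mu=\langle U^{p-1},\psi_0\rangle/\langle U,\psi_0\rangle$. Testing with $U-\langle U,\psi_0\rangle\psi_0$ then gives $\|U-\psi_0\|_\Sigma=O(\eps)$. Hence $\mu=\mu_0+O(\eps)$ and $E_\eps(U)=-\mu_0/p+O(\eps)$.

The function $u_c=\sqrt c\,U$ lies in $\K_c$ for every $\Omega$, with $2\omega_c=N-\eps\mu$. It has the stated expansions, so it remains to identify $\G_c$.

\emph{Step 2. Given $K$, if $\eps$ is small, every $v\in S(1)$ with $q_1(v)\le K$ and $E_\eps(v)\le E_\eps(U)$ has the form $e^{i\alpha}\tau_yU$.}

Suppose this fails along a sequence $\eps\to0$, and let $f=\Pi v$. By \eqref{GN}, $q_1(v)-N\le C\eps$, so $q_1(v-f)\to0$ by \eqref{gap}. Also $\|v\|_p^p\ge-pE_\eps(v)\ge\mu_0$. Thus $\|f\|_2\to1$ and $\|f\|_p^p\to\mu_0$.

After applying some $e^{i\alpha}\tau_y$, we may assume $f(0)=\|f\|_\infty$, which is bounded away from $0$. Since $|f|$ is maximal at the origin,
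\begin{equation}\label{norm}
\langle v,\psi_0\rangle>0,\qquad\langle v,\psi_1\rangle=0 .
\end{equation}
Along a subsequence $f\rightharpoonup f_\infty$ in $\mathcal L$, with $s=\|f_\infty\|_2^2\in(0,1]$. The Brezis--Lieb lemma and \eqref{LC} give $1\le s^{p/2}+(1-s)^{p/2}$. So $s=1$, and $f_\infty$ is optimal in \eqref{LC}. By \eqref{norm}, $f_\infty=\psi_0$. Consequently $v=U+tw$ with $q_1(w)=1$ and $t\to0^+$.

The function $U$ is a critical point of $E_\eps+\frac\mu2\|\cdot\|_2^2$ on $\Sigma$, and $\|\cdot\|_p^p$ is $C^2$ on $L^p$. Taylor's formula gives
\begin{equation}\label{taylor}
\frac{q_1(w)-N\|w\|_2^2}{\eps}+\mu_0\|w\|_2^2\le\int\psi_0^{p-2}\Big(\frac p2|w|^2+\frac{p-2}2\re (w^2)\Big)+o(1).
\end{equation}
The right side is bounded, so $q_1(w-\Pi w)\to0$. By \eqref{norm}, $\langle w,\psi_1\rangle=0$ and $\langle w,\psi_0\rangle$ is real. Moreover $\re\langle w,U\rangle=-\frac t2\|w\|_2^2\to0$. Hence $q_1(w-g)\to0$ for some $g=\sum_{k\ge2}g_k\psi_k$, and $\|g\|_2^2\to1/N$. Integration in polar coordinates gives $\int\psi_0^{p-2}g^2=0$ and
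\[
\frac p2\int\psi_0^{p-2}|g|^2=\mu_0\sum_{k\ge2}\Big(\frac2p\Big)^{k-1}|g_k|^2\le\frac2p\,\mu_0\|g\|_2^2 .
\]
Since $p>2$, this contradicts \eqref{taylor}.

\emph{Step 3. Conclusion.} Let $|\Omega|\le1$, $c\le1$, and let $u\in\K_c$ satisfy $I(u)\le I(u_c)$. By Theorem \ref{T3}, $q(u)\le Kc$ with $K$ independent of $\Omega$ and $c$. Let $\ell=\int x^\perp\cdot\im(\bar u\nabla u)$. Put $\tilde u=u$ if $\ell\ge0$ and $\tilde u=\bar u$ otherwise. Then
\[
q(u)-q_1(\tilde u)=2\big(I(u)-I_1(\tilde u)\big)=2\big(|\ell|-|\Omega|\ell\big)\ge0 .
\]
For small $c$, Step 2 gives $\tilde u=e^{i\alpha}\tau_yu_c$, so $I_1(\tilde u)=I(u_c)$. It follows that $I(u)=I(u_c)$ and $|\ell|=|\Omega|\ell$. In particular $\ell\ge0$, so $u=\tilde u$, and a direct computation gives $\ell=c|y|^2$. If $|\Omega|<1$, this forces $y=0$. Conversely, all the functions listed in the theorem belong to $\K_c$ and have energy $I(u_c)$.
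\end{proof}

\end{document}
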